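\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\LARGE\bf On the Time Needed for High-Energy Collisions\\[4pt]
Near Rotating Black Holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Multiple scattering of particles near a Kerr black hole is studied for any number of collisions and arbitrary geodesics. Every collision conserves four-momentum and creates no rest mass. The growth of the attainable centre of mass energy is shown to change at the critical rotation $a_c=M\sqrt{(9-3\sqrt6)/2}\approx0.9087M$. For $a<a_c$ this energy grows at most linearly with the time of a distant observer, and the linear law is attained if $a>M/\sqrt2$. If all particles are massless, the energy is bounded for $a<a_c$. For $a>a_c$ it grows exponentially, and collisions of photons alone are sufficient. A numerical estimate of the growth rate is given for the extremal black hole.

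\section{INTRODUCTION}

Ba\~nados, Silk and West~\cite{BSW} found that two particles falling onto an extremal Kerr black hole can collide with arbitrarily large energy $E_{\rm c.m.}$ in the centre of mass frame. For a nonextremal hole this energy is bounded~\cite{Berti}. Grib and Pavlov~\cite{GP} proposed to remove the bound by multiple scattering: a preliminary collision or decay gives one particle an almost critical angular momentum. They also showed that the waiting time for a single collision in the extremal case grows as $E_{\rm c.m.}^2$ (see also~\cite{Patil}). In the nonextremal case a logarithmic law was obtained for the flight of the prepared particle~\cite{GPP}.

These estimates do not include the preparation. Krasnikov and Skvortsova~\cite{KS} proved that one preliminary equatorial collision is not enough. Repeated scatterings and their cost were discussed in~\cite{repeated}. The work closest to the present one is that of Chen, Wang and Shao~\cite{CWS}. They proved that a finite sequence of collisions can return more energy than it receives if and only if $a>M/\sqrt2$, and left the maximal efficiency above this value open.

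Here we find how fast the collision energy can grow when the whole process is counted. By a {\it cascade} we mean a finite system of neutral test particles moving on timelike or null geodesics outside the horizon, with finitely many collisions. In a collision some particles meet at one point and are replaced by others with the same total four-momentum. At Boyer--Lindquist time $t=0$ all particles are in the region $r\ge3M$, and their total energy is $E_{\rm in}$. We require that no collision increases the sum of the rest masses. This allows elastic scattering, decays, annihilation, and emission and absorption of photons.

Let $K(T)$ be the supremum of $E_{\rm c.m.}/E_{\rm in}$ over all cascades and all their collisions with $0<t\le T$. Let $K_0(T)$ be the same supremum for cascades of massless particles, which we call photons. With
\begin{equation}\label{ac}
a_c=M\sqrt{\frac{9-3\sqrt6}{2}}\approx0.9087\,M
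\end{equation}
we prove that, for all sufficiently large $T$,
\begin{align}
&K_0(T)\le C,\qquad K(T)\le C\,T/M &&(0<a<a_c),\label{R1}\\
&K(T)\ge C^{-1}\,T/M &&(M/\sqrt2<a\le M),\label{R2}\\
&e^{\gamma T/M}\le K_0(T)\le K(T)\le6e^{14T/M} &&(a_c<a\le M).\label{R3}
\end{align}
Here $C$ and $\gamma$ are positive and depend only on $a/M$. At $a=a_c$ the growth is slower than any exponential. So the waiting time is logarithmic in the energy if and only if $a>a_c$.

The proof of~(\ref{R1}) uses a nonnegative linear function of the momentum. This method is taken from~\cite{CWS}, where the case $\kappa=0$ of the inner part of our function appears, up to a radial weight. Causal vector fields which are Killing on the set of trapped light rays are used for the wave equation in~\cite{HK}. The cascades giving~(\ref{R2}) and~(\ref{R3}) are related to the black hole bomb and the confined Penrose process~\cite{bomb}, but they contain no mirror.

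We put $G=c=1$ and, except in the numerical estimates, $M=1$. The constant $C$ may change from line to line.

\section{THE ENERGY OF COLLISIONS IN A CASCADE}

Let $0<a\le1$ and
\[
\Delta=r^2-2r+a^2,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad r_H=1+\sqrt{1-a^2}.
\]
For a future-directed causal vector $p$ with mass $m$, energy $E$ and axial angular momentum $L$ we denote
\[
j=L-aE,\quad P=r^2E-aj,\quad y=\Sigma p^r,\quad D=\frac{L}{\sin\theta}-aE\sin\theta .
\]
These quantities are linear in $p$. Outside the horizon $P>0$, and the mass shell condition reads
\begin{equation}\label{shell}
P^2-y^2=\Delta W,\qquad W=p_\theta^2+D^2+m^2\Sigma .
\end{equation}
We shall use the identities $\Sigma E=P+aD\sin\theta$, $j=D\sin\theta-aE\cos^2\theta$ and
\begin{equation}\label{Wj}
W-j^2=p_\theta^2+\cos^2\theta\Bigl(\frac{L^2}{\sin^2\theta}-a^2E^2\Bigr)+m^2\Sigma .
\end{equation}
Along a geodesic $E$, $j$ and Carter's constant $W-m^2r^2$ are conserved~\cite{Carter}. With the parameter for which $\dot x^i=\Sigma p^i$ one has
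\begin{equation}\label{geod}
\dot r=y,\quad \dot y=2rEP-(r-1)W-m^2r\Delta,\quad
\dot t=\frac{(r^2+a^2)P}{\Delta}+aD\sin\theta .
\end{equation}

Introduce
\begin{equation}\label{N}
\Pi=\frac{P+y}{\Delta},\qquad \Xi=P-y,\qquad N=\Pi+\frac{\Xi}{r^2}.
\end{equation}
Up to sign, $\Pi$ is the covariant radial momentum in ingoing Kerr coordinates. So $\Pi$ and $\Xi$ are regular on the future horizon. They are nonnegative, $\Pi\Xi=W$, and $N>0$ for $p\ne0$, the horizon included.

From $\Delta\le r^2$ one gets $P\le r^2N/2$ and $N\le2P/\Delta$. Also $|D|\le\sqrt W\le\min(rN/2,\,P/\sqrt\Delta)$ and $2a\sqrt\Delta\le r^2+a^2$. Therefore
\begin{equation}\label{comp}
m\le N/2,\qquad |E|\le N,\qquad |j|\le2rN,\qquad \dot t\ge r^2N/4 .
\end{equation}
For $r\ge3$ one has $a/\sqrt\Delta\le1/2$ and $\Sigma\le3\Delta$. Then $E\ge P/2\Sigma$, and
\begin{equation}\label{NE}
N\le12E\qquad(r\ge3).
\end{equation}

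The energy $E_{\rm c.m.}$ is the mass of the total momentum of the colliding particles. Since $N$ is linear, its sum over the particles does not change in collisions, and by~(\ref{comp}) this sum is at least $2E_{\rm c.m.}$. Between collisions~(\ref{geod}) gives
\[
\dot\Pi=2rE\Pi-(r-1)\Pi^2-m^2r,\qquad
\dot\Xi=-2rE\Xi+(r-1)W+m^2r\Delta .
\]
Using~(\ref{comp}), $W\le r^2N^2/4$ and $|y|\le r^2N/2$, we find $\dot N\le\frac72rN^2$. Hence $dN/dt\le14N$, and with~(\ref{NE}) we obtain for every $a$
\begin{equation}\label{speed}
K(T)\le6e^{14T}.
\end{equation}
For which black holes is exponential growth really possible?

\section{PHOTON ORBITS AND THE CRITICAL ROTATION}

A vector tangent to the equatorial plane is specified by $(E,j,y)$. It is future timelike if and only if $P>\sqrt{y^2+\Delta j^2}$. For $y=0$ this means
\begin{equation}\label{cone}
E>\kappa_+j\quad\mbox{and}\quad E>\kappa_-j,\qquad
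\kappa_\pm(r)=\frac{a\pm\sqrt\Delta}{r^2}.
\end{equation}
The two null directions with $y=0$ are the prograde one ($E=\kappa_+j$, $j>0$) and the retrograde one ($E=\kappa_-j$, $j<0$). Differentiation gives
\begin{equation}\label{nu}
\kappa_\pm'=-\frac{2(a\pm\nu)}{r^3},\qquad
\nu=\frac{r^2-3r+2a^2}{2\sqrt\Delta}.
\end{equation}
By~(\ref{geod}), photons moving in these directions have the radial acceleration
\begin{equation}\label{acc}
\dot y=\frac{2P|j|}{r}\,(\nu\pm a).
\end{equation}

One has $4\Delta(\nu^2-a^2)=r\,[\,r(r-3)^2-4a^2]$. For $a<1$ the cubic in brackets has one root in $(0,1)$ and two roots $r_p<3<r_r<4$ above $1$. The latter are the prograde and retrograde circular photon orbits. Since $\nu$ runs from $-\infty$ at $r_H$ to $+\infty$ at infinity,
\begin{equation}\label{signs}
\nu<-a\ \ (r_H<r<r_p),\qquad |\nu|<a\ \ (r_p<r<r_r),\qquad \nu>a\ \ (r>r_r).
\end{equation}
For $a=1$ one has $\nu=(r-2)/2$, and~(\ref{signs}) holds with $r_p=1$, $r_r=4$.

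Both functions $\kappa_\pm$ equal $a/r_H^2$ on the horizon and tend to zero at infinity. By~(\ref{nu}), $\kappa_+$ increases up to $r_p$ and then decreases. The function $\kappa_-$ decreases up to $r_r$ and then increases, staying negative.

Let us compare $\kappa_p=\kappa_-(r_p)$ with $\kappa_r=\kappa_+(r_r)$. The numbers $x_p=\sqrt{r_p}$ and $x_r=-\sqrt{r_r}$ are roots of $x^3-3x+2a=0$. At either root $\sqrt\Delta=|x|(x^2-1)/2$, so
\begin{equation}\label{kpr}
\kappa_p=\frac{2-x_p^2}{x_p^3},\qquad \kappa_r=\frac{2-x_r^2}{x_r^3}.
\end{equation}
In particular $0<\kappa_r\le1/4$, and $\kappa_p>0$ exactly when $a>1/\sqrt2$.

Let $z\in(0,1]$ be the third root. Then $a=z(3-z^2)/2$ increases with $z$, and $x_px_r=z^2-3$, $x_p^2+x_px_r+x_r^2=3$. Hence
\begin{equation}
\kappa_p-\kappa_r=\Bigl(\frac1{x_p}-\frac1{x_r}\Bigr)
\Bigl[\frac{6}{(3-z^2)^2}-1\Bigr].
\end{equation}
The first factor is positive. The second changes sign at $z^2=3-\sqrt6$, which gives the value~(\ref{ac}). Thus
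\begin{equation}\label{crit}
\kappa_p<\kappa_r\ \ \mbox{for }a<a_c,\qquad \kappa_p>\kappa_r\ \ \mbox{for }a>a_c .
\end{equation}

\section{THE ENERGY OF COLLISIONS BELOW THE CRITICAL ROTATION}

Let $a<a_c$. By~(\ref{crit}) one can choose $\kappa$ with
\begin{equation}\label{kappa}
\max(0,\kappa_p)<\kappa<\min(\kappa_r,\,a/r_H^2).
\end{equation}
Define $r_1\in(r_H,r_p)$ and $r_2>r_r$ by $\kappa_-(r_1)=\kappa_+(r_2)=\kappa$. Between these radii $\kappa_-\le\kappa\le\kappa_+$, that is, $|a-\kappa r^2|\le\sqrt\Delta$. There we put
\begin{equation}\label{Qmid}
Q=E-\kappa j\qquad(r_1\le r\le r_2).
\end{equation}

In the inner region $r<r_1$ let $\sigma=-1$ and $\mu=a$. In the outer region $r>r_2$ let $\sigma=1$ and $\mu=2\nu-a$. In both regions
\[
\sigma\nu=|\nu|>a,\qquad \mu>0,\qquad w\equiv\sigma(\kappa r^2-a)>\sqrt\Delta .
\]
Denote
\[
c=\frac{w}{\sqrt\Delta},\quad s=\sqrt{c^2-1},\quad
u=\frac{P}{\sqrt\Delta},\quad v=\frac{\sigma y}{\sqrt\Delta},\quad
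U=cu-sv,\quad V=cv-su .
\]
Then $U>0$ and $U^2-V^2=u^2-v^2=W$. In these regions we put
\begin{equation}\label{Qout}
Q=g(r)Z,\qquad Z=U-\sigma j,\qquad
\frac{g'}{g}=-\frac{2\sigma\mu}{r\sqrt\Delta},\qquad
g(r_i)=\frac{\sqrt{\Delta(r_i)}}{r_i^2}.
\end{equation}
At $r=r_i$ one has $s=0$ and $Z=r^2(E-\kappa j)/\sqrt\Delta$. So $Q$ is continuous. At each point it is linear in $p$.

In the inner region $g$ has a positive limit on the horizon, and
\begin{equation}\label{Uhor}
U=\frac12\Bigl(\chi\Pi+\frac{\Xi}{\chi}\Bigr),\qquad \chi=w+\sqrt{w^2-\Delta}.
\end{equation}
Since $w(r_H)>0$, the function $Q$ extends continuously to the future horizon. In the outer region
\[
\frac{g'}{g}=-\frac4r+\frac{\Delta'}{\Delta}+\frac{2a}{r\sqrt\Delta},
\]
so that $g\le C/r^2$. Together with $U\le2wP/\Delta$ and~(\ref{comp}) this gives $|Q|\le CN$ everywhere.

\medskip
{\it The sign of $Q$.} Suppose first that $W\ge j^2$. In the middle region $r^2Q=P+(a-\kappa r^2)j\ge0$, because $P\ge\sqrt\Delta\,|j|$. In the other two regions $U\ge\sqrt W\ge|j|$, so $Z\ge0$. Equality requires $V=0$ and $U=\sigma j$. Then $P=\sigma wj$, which means $E=\kappa j$. On the horizon the same follows from~(\ref{Uhor}), where equality requires $\chi\Pi=\Xi/\chi=-j$.

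Off the equator one can also have $W<j^2$. By~(\ref{Wj}) this requires $|L|<a|E|$. As $P\ge0$, it follows that $E>0$ and $-2aE<j<0$. Then~(\ref{Qmid}) is positive, and
\[
P>\Bigl(\frac{r^2}{2a}+a\Bigr)|j| .
\]
In the inner region $w\le a$, and $r^2\ge r_H^2\ge2a^2$ because $a^2<8/9$. In the outer region $w\le r^2/4$. In both cases
\begin{equation}\label{steep}
P>2w|j|\qquad(W<j^2).
\end{equation}
Since $U\ge P/(w+\sqrt{w^2-\Delta})\ge P/2w$, we get $Z>0$.

So $Q\ge0$ for all future causal vectors, the horizon included. For $p\ne0$ it can vanish only if $j\ne0$ and $E=\kappa j$.

\medskip
{\it The change of $Q$ along geodesics.} In the middle region $Q$ is constant. In the other regions~(\ref{geod}) takes the form
\[
\dot u=\omega v,\qquad \dot v=\omega u-\sigma m^2r\sqrt\Delta,\qquad
\omega=\frac2r\bigl(a\sigma j+|\nu|u\bigr).
\]
For $\eta$ defined by $c=\cosh\eta$ one finds
\[
\dot\eta=\frac2r\,\bigl(a+|\nu|c\bigr)\frac vs .
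\]
Therefore $\dot Z=(\omega-\dot\eta)V+\sigma m^2rs\sqrt\Delta$. Using $v=cV+sU$, we obtain
\[
\omega-\dot\eta=-\frac2r\Bigl[aZ+\bigl(|\nu|+ac\bigr)\frac Vs\Bigr].
\]
Since $\dot g/g=-2\mu v/r$, this gives
\begin{equation}\label{Qdot}
\dot Q=-\frac{2g}{r}X+\sigma g\,m^2r\sqrt{w^2-\Delta},\qquad
X=Z(aV+\mu v)+\bigl(|\nu|+ac\bigr)\frac{V^2}{s}.
\end{equation}

Substitute $v=cV+sU$ and $2ZU=Z^2+V^2+W-j^2$ into $X$ and complete the square. For both choices of $\mu$ one has $2\mu|\nu|-\mu^2-a^2=2a(|\nu|-a)$, and the result is
\begin{equation}\label{square}
2\mu sX=\bigl[\mu(v-\sigma sj)+aV\bigr]^2+2a\bigl(|\nu|-a\bigr)V^2+\mu^2s^2(W-j^2).
\end{equation}
So $X\ge0$ if $W\ge j^2$.

If $W<j^2$, then $v^2>u^2-j^2$, and $u>2c|j|$ by~(\ref{steep}). Hence
\[
|v|\ge2s|j|,\qquad c^2v^2-s^2u^2>u^2-c^2j^2>0 .
\]
The second inequality shows that $V$ has the sign of $v$. For $v>0$ all terms of $X$ in~(\ref{Qdot}) are nonnegative. For $v<0$ the bracket in~(\ref{square}) has modulus at least $\mu(|v|-s|j|)\ge\mu s|j|$, so its square compensates the last term. Thus $X\ge0$ in all cases.

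The mass term in~(\ref{Qdot}) is nonpositive in the inner region and at most $Cm^2r$ in the outer one. By~(\ref{comp}), $\dot t\ge r^2m/2$. So along every geodesic
\begin{equation}\label{Qt}
\frac{dQ}{dt}\le Cm .
\end{equation}
The radius is analytic along a geodesic. It therefore equals $r_1$ or $r_2$ either at isolated moments or identically, and in the latter case $Q$ is constant. As $Q$ is continuous, (\ref{Qt}) can be integrated through these radii.

\medskip
{\it The bound for the energy.} Take two different numbers $\kappa$, $\tilde\kappa$ satisfying~(\ref{kappa}). The corresponding functions $Q$, $\tilde Q$ have no common zero with $p\ne0$. Up to time translations, the future causal vectors with $N=1$ in the region $r_H\le r\le3$ form a compact set. So $Q+\tilde Q\ge2\alpha N$ there, for some $\alpha>0$. Put
\[
F=Q+\tilde Q+\alpha E .
\]
By~(\ref{comp}) and~(\ref{NE}), $C^{-1}N\le F\le CN$ in the whole exterior, and $F$ satisfies~(\ref{Qt}).

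The sum of $F$ over all particles is at most $CE_{\rm in}$ at $t=0$ and does not change in collisions. Let $m_{\rm tot}(t)$ be the sum of the rest masses present at time $t$. Then for every collision with $t\le T$
\begin{equation}\label{main}
2E_{\rm c.m.}\le\sum N\le C\Bigl(E_{\rm in}+\int_0^T m_{\rm tot}(t)\,dt\Bigr).
\end{equation}
For photons $m_{\rm tot}=0$. If rest mass is not created, $m_{\rm tot}(t)\le m_{\rm tot}(0)\le6E_{\rm in}$. This proves~(\ref{R1}). Since $|E|\le N$, the energy carried to infinity by a photon cascade is also at most $CE_{\rm in}$.

\medskip
{\it The case $a=a_c$.} Now $\kappa_p=\kappa_r=\kappa_0>0$. Fix a closed interval $I\subset(r_p,r_r)$ and a small $\epsilon>0$. Let $\kappa(r)$ be continuous, equal to $\kappa_0+\epsilon$ to the left of $I$, equal to $\kappa_0-\epsilon$ to the right of $I$, and linear on $I$. Let $\tilde\kappa(r)=\kappa(r)+\epsilon/2$.

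The inner part of the construction used only $\max(0,\kappa_p)<\kappa<a/r_H^2$, and the outer part only $0<\kappa<\kappa_r$. So it can be repeated with these functions. The one new term in $\dot Q$ is $-\kappa'(r)jy$, which is supported on $I$. On $I$ one has $\kappa_-<\kappa_0<\kappa_+$, and hence $Q\ge C^{-1}N$ uniformly in small $\epsilon$. The same holds for $\tilde Q$. Therefore
\[
\frac{dF}{dt}\le C\epsilon F+C_\epsilon m,
\]
with $C$ independent of $\epsilon$. It follows that $K(T)\le C_\epsilon(1+T)e^{C\epsilon T}$ for every small $\epsilon$, so the growth is subexponential.

What happens when there is no number $\kappa$ between $\kappa_p$ and $\kappa_r$?

\section{THE ENERGY OF COLLISIONS ABOVE THE CRITICAL ROTATION}

Let $a_c<a\le1$. In this section all particles are photons in the equatorial plane. By~(\ref{crit}) there are radii $r_p<R_1<R_2<r_r$ and a number $\kappa$ such that
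\begin{equation}\label{gap}
\kappa_+(R_2)<\kappa<\kappa_-(R_1).
\end{equation}
Let $f$ be the vector with $(E,j,y)=(\kappa,1,0)$. By~(\ref{cone}), $f$ is future timelike at $R_2$, while $-f$ is future timelike at $R_1$.

We use four trajectories. Photon $A$ goes out from $R_1$ to $R_2$ with $(E,j)=(E_0+\kappa,1)$. Photon $B$ goes in from $R_2$ to $R_1$ with $(E,j)=(E_0,0)$. For large $E_0$ neither has a turning point on the way.

The other two trajectories return to their initial radius, and we call them hops. By~(\ref{acc}) and~(\ref{signs}), a prograde photon at a turning point in $(r_p,r_r)$ is accelerated outward, and a retrograde one inward. So at each such radius there is an {\it inner hop}, which leaves inward and returns with $y>0$. There is also an {\it outer hop}, which leaves outward and returns with $y<0$. The final and initial momenta of a hop differ only in the sign of $y$. Let $H_1$ be an inner hop at $R_1$ and $H_2$ an outer hop at $R_2$.

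At $R_1$ the photons $B$ and $H_1$ arrive, and $A$ and $H_1$ leave. At $R_2$ the photons $A$ and $H_2$ arrive, and $B$ and $H_2$ leave. Let $p_i^{\rm in}$ and $p_i^{\rm out}$ be the total arriving and leaving momenta at $R_i$. The photons $A$ and $B$ contribute to $p_i^{\rm in}-p_i^{\rm out}$ a radial component which is negative at $R_1$ and positive at $R_2$. The hops contribute the opposite signs. We scale their momenta so that the radial components cancel. Then
\begin{equation}\label{balance}
p_1^{\rm in}-p_1^{\rm out}=-f,\qquad p_2^{\rm in}-p_2^{\rm out}=f .
\end{equation}
Both differences are future timelike. So there is $q>1$ for which the vectors
\begin{equation}\label{d}
d_i=p_i^{\rm in}-q\,p_i^{\rm out}\qquad(i=1,2)
\end{equation}
are still future timelike. Each $d_i$ is then the sum of two future null vectors.

Thus at either radius two photons with total momentum $q^kp_i^{\rm in}$ can turn into four. Two of these have the total momentum $q^{k+1}p_i^{\rm out}$. The other two carry away $q^kd_i$ and take no further part in the cascade.

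It remains to make the photons meet. Fix a last collision at $R_2$ and assign it to generation $n$. Trace its two incoming photons back to their starting points, and place there collisions of generation $n-1$. Continue in this way down to generation $0$.

Each of the four trajectories shifts $(t,\varphi)$ by a fixed amount, whatever the scale of its momentum, and these shifts commute. Consider a path of $l$ steps leading to the last collision, with $n_1$ hops $H_1$ and $n_2$ hops $H_2$. Its remaining steps are $A$ and $B$ alternately, the last of them being $A$. So its starting point depends only on $l$, $n_1$ and $n_2$, and we use one collision for all paths with the same three numbers. This collision feeds at most one later collision through each of its two useful photons. Generation $n-l$ therefore contains at most $(l+1)(l+2)/2$ collisions.

Each collision of generation $0$ is fed by two ingoing photons with different small values of $j/E$. Such photons come from infinity without turning points, and their total momentum is timelike. After multiplication by a fixed large factor it exceeds $q\,p_i^{\rm out}$ by a future timelike vector, which is again carried away by two photons. Hence $E_{\rm in}\le Cn^2$.

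Let $\tau$ be the longest of the four flight times. The initial photons need at most a fixed time $\tau_0$ to come from $r\ge3$, so the last collision can be placed at $t=n\tau+\tau_0$. Its momentum is $q^np_2^{\rm in}$, which is timelike. We obtain
\begin{equation}\label{exp}
K_0(n\tau+\tau_0)\ge\frac{q^n}{Cn^2}.
\end{equation}
Together with~(\ref{speed}) this proves~(\ref{R3}) for any positive $\gamma<(\ln q)/\tau$.

The last collision can also emit an outgoing photon with $j=0$ and energy proportional to $q^n$, and this photon escapes. So the efficiency of energy extraction by photon cascades is bounded for $a<a_c$ and unbounded for $a>a_c$.

\medskip
Let us give numbers for $a=1$, the case for which the waiting time was estimated in~\cite{GP}. Here
\[
y^2=r(rE-j)\bigl(r^2E+(r-2)j\bigr),\qquad
\dot t=\frac{(r^2+1)(r^2E-j)}{(r-1)^2}+j .
\]
Only condition~(\ref{d}) is needed. Take $R_1=5/4$, $R_2=3$, $q=1.04$ and the following values of $(E,j)$:
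\[
A=(7.5,\ 7.5),\quad B=(1,\ -8),\quad H_1=(22,\ 25.3),\quad H_2=(6,\ -50).
\]
The hops turn at $r=1.15$ and $r=10/3$. Substitution into~(\ref{d}) gives
\[
\begin{array}{c|ccccc}
 & E & j & |y| & P & \sqrt\Delta\,|j|\\ \hline
d_1 & -7.68 & -16.812 & <0.1 & 4.812 & 4.203\\
d_2 & 6.22 & 17.82 & <6 & 38.16 & 35.64
\end{array}
\]
Both vectors are future timelike. The flight times are bounded as follows.
\begin{itemize}
\item For $A$, $dt/dr\le(r^2+r+2)/(r-1)^2$, so the time is less than $22$.
\item For $B$, $(r-1)^2|dt/dr|$ is below $6.8$ for $r\le2$ and below $30$ for $r\le3$, so the time is less than $36$.
\item For $H_1$, $\dot t\le20.8E$ and $|y|\ge0.629E\sqrt{r-1.15}$, so the time is less than $42$.
\item For $H_2$, $\dot t\le59E$ and $|y|\ge7.5E\sqrt{10/3-r}$, so the time is less than $19$.
\end{itemize}
So one can take $\gamma=9\cdot10^{-4}$. At large energies each factor of ten then costs at most $0.013\,(M/M_\odot)$~s. For the single collision considered in~\cite{GP} the same factor multiplies the waiting time by one hundred.

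Can massive particles make the energy grow below $a_c$, as inequality~(\ref{main}) allows?

\section{CASCADES WITH MASSIVE PARTICLES}

Let $a>1/\sqrt2$, so that $\kappa_p>0$. Choose $R_1\in(r_p,r_r)$ with $\kappa_-(R_1)>0$. Then~(\ref{gap}) can be satisfied with a sufficiently large $R_2>3$.

Photons have no outer hop at large radii, but massive particles do. Take two equatorial events at $r=R_2$ with small $\Delta t>0$ and small $|\Delta\varphi|/\Delta t$. They are joined by a timelike geodesic close to that of a particle released from rest. Along it $\ddot r<0$, so it is an outer hop. We use it as $H_2$ and choose its mass so that~(\ref{balance}) holds.

This mass cannot be multiplied by $q$ at each step. We therefore keep the four momenta fixed and store the gain in two additional photons at $R_1$. We also make the cascade periodic, so that the factor $n^2$ in~(\ref{exp}) does not appear.

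Consider an inner photon hop $h$ and an outer photon hop $h'$ at $R_1$ with the same small duration $\delta$. Their turning points, and hence their azimuthal shifts $\psi$ and $\psi'$, depend continuously on $\delta$. As $\delta\to0$, the ratios $\psi/\delta$ and $\psi'/\delta$ tend to the angular velocities of the two null directions at $R_1$, which are different. So $\psi-\psi'$ is continuous and not constant, and $\delta$ can be chosen to make it a rational multiple of $2\pi$.

Let $\Gamma$ be the set of rational linear combinations of $(\delta,\psi)$ and $(0,2\pi)$. It is dense in the plane of shifts $(\Delta t,\Delta\varphi)$ and contains the shifts of $h$ and $h'$. We take $H_1$ proportional to $h$. The admissible shifts of the massive hop fill an open set, so its shift can be taken in $\Gamma$ too.

The same can be done for the sum of the shifts of $A$ and $B$. For a photon crossing the interval $[R_1,R_2]$ one has
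\[
\Delta t=\frac{\partial S}{\partial E},\qquad
\Delta\varphi=-\frac{\partial S}{\partial L},\qquad
S(E,L)=\int_{R_1}^{R_2}\frac{|y|}{\Delta}\,dr .
\]
The function $S$ is homogeneous of degree one, and $\partial^2|y|/\partial L^2=-\Delta r^4E^2/|y|^3$. With $b=L/E$ this gives
\begin{equation}
\frac{d}{db}(\Delta t,\Delta\varphi)=(b,1)\int_{R_1}^{R_2}\frac{r^4E^3}{|y|^3}\,dr .
\end{equation}
Since $b_A\ne b_B$, the sum of the two shifts covers an open set when $b_A$ and $b_B$ vary. An arbitrarily small change of them puts this sum in $\Gamma$. After rescaling the hops, the differences~(\ref{balance}) remain future timelike.

Finitely many elements of $\Gamma$ have a common denominator. So the shifts of the hops, the shift of the round trip and $(0,2\pi)$ generate a lattice $\Lambda$. Place collisions at $R_1$ at the points of $\Lambda$, and at $R_2$ at the points of $\Lambda$ shifted by the flight of $A$. With $\varphi$ taken modulo $2\pi$, a bounded time interval contains finitely many of them. Each of our trajectories leads from one collision to another. We keep the collisions with $t_0\le t\le T$.

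Normalize $h$ and $h'$ so that their radial components cancel. Their total momentum $e$ is then timelike and is the same on departure and on arrival. Let a collision at $R_1$ at time $t$ emit, besides $A$ and $H_1$, the photons $\epsilon(t-t_0)h$ and $\epsilon(t-t_0)h'$. It receives such photons with the factor $\epsilon(t-\delta-t_0)$. The momentum left over is
\[
p_1^{\rm in}-p_1^{\rm out}-\epsilon\delta\,e ,
\]
which is future timelike for small fixed $\epsilon>0$. At both radii the momentum left over is carried away by two photons. At $R_2$ one massive particle enters and one of the same mass leaves, so no rest mass is created.

Only the collisions in a fixed initial time interval lack some of their incoming particles. We feed each of them with two sufficiently energetic photons from infinity, as in the preceding section. If its massive particle is missing, we add a particle of the same mass falling from infinity with $j=0$. For a large fixed $t_0$ all these particles are in the region $r\ge3$ at $t=0$. Their total energy does not depend on $T$.

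Finally, at the last point of the lattice at $R_1$, whose time exceeds $T-\delta$, let the two stored photons collide with each other. Then
\begin{equation}
E_{\rm c.m.}\ge\epsilon\,(T-2\delta-t_0)\,|e| ,
\end{equation}
where $|e|$ is the mass of the vector $e$. This proves~(\ref{R2}).

So the least time needed to reach a large ratio $E_{\rm c.m.}/E_{\rm in}$ has the order
\begin{equation}
T\asymp M\,\frac{E_{\rm c.m.}}{E_{\rm in}}\quad\Bigl(\frac{M}{\sqrt2}<a<a_c\Bigr),\qquad
T\asymp M\ln\frac{E_{\rm c.m.}}{E_{\rm in}}\quad(a_c<a\le M).
\end{equation}
In particular, the logarithmic estimate of~\cite{GPP} cannot be extended to the whole process when $a\le a_c$. It has the right order for $a>a_c$, which includes the astrophysical limit $a=0.998M$~\cite{Thorne}.

The restriction on rest mass cannot be dropped. Without it the massive hop could be used in the scheme of the preceding section, and~(\ref{main}) would then be satisfied with an exponentially growing $m_{\rm tot}$.

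We have not found the best value of $\gamma$, the exact order of growth at $a=a_c$, or a lower bound matching~(\ref{R1}) for $a\le M/\sqrt2$. The upper bounds hold for any cross sections. The cascades that attain them are finely tuned, and their probability and their back reaction on the black hole are not considered here.

\end{document}
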